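\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\cA}{\mathscr{A}}\newcommand{\cB}{\mathscr{B}}\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}\newcommand{\cE}{\mathscr{E}}\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}\newcommand{\cH}{\mathscr{H}}\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}\newcommand{\cR}{\mathscr{R}}\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}\newcommand{\cU}{\mathscr{U}}\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}\newcommand{\cX}{\mathscr{X}}\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BX}{\mathbb{X}}
\DeclareMathOperator{\add}{add}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Fac}{Fac}
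\DeclareMathOperator{\mrig}{mrig}\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\Mod}{mod}
\newcommand{\dual}{\mathrm{D}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
\newcommand{\lp}[1]{{}^{\perp}#1}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=3pt}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Faithfulness for green groupoids]{Faithful and unfaithful derived Picard actions of green groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\o rgensen and Yakimov attached a green groupoid to an algebraic $2$-Calabi--Yau category $\cC$ and let it act by derived equivalences. They proved that the action is faithful under a hyperplane condition and a finite presentation condition, and suggested that it may also be faithful for cluster categories.

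We remove both conditions: the action is faithful whenever $\cC$ has finitely many basic maximal rigid objects. We also settle the question for cluster categories. For a connected acyclic quiver, the action is faithful if and only if the quiver is Dynkin, or is Euclidean with at least three vertices. In the latter case the green group is the affine Artin group, and in the unfaithful cases it is not finitely generated.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Since the work of Khovanov--Seidel \cite{KS} and Seidel--Thomas \cite{ST}, a basic question about an action by derived equivalences has been whether it is faithful. Positive answers are known in several settings.

\textbf{Spherical twists:}
\begin{enumerate}[label=(\arabic*)]
\item Artin groups of Dynkin type act faithfully, by Brav--Thomas \cite{BT}, Qiu--Woolf \cite{QW} and Licata--Queffelec \cite{LQ}. For type $\widetilde A$, see \cite{GTW,IUU}.
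\item A recent preprint \cite{OAI} shows that every Artin group acts faithfully on complexes over a zigzag algebra which has been enlarged by framing vertices.
\end{enumerate}

\textbf{Mutation groupoids:}
\begin{enumerate}[label=(\arabic*),start=3]
\item Hirano and Wemyss \cite{HW} proved faithfulness for the Deligne groupoids of $3$-fold flops.
\item King and Qiu \cite{KQ} defined the cluster exchange groupoid by square, pentagon and hexagon relations. For unpunctured surfaces they identified its vertex groups with spherical twist groups.
\end{enumerate}

This paper concerns the general construction of J\o rgensen and Yakimov \cite{JY}.

\textbf{The action.} Let $\cC$ be a $2$-Calabi--Yau triangulated category with a Frobenius model $\cE$, as in Setup \ref{set}. The green groupoid $\cG_\cC$ is generated by the mutations between basic maximal rigid objects, and its relations identify parallel green paths. Its vertex groups are called green groups. There is a functor
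\[
 G\colon \cG_\cC\to\cP_\cE
\]
to the derived Picard groupoid of the algebras $\cE(m,m)$. The main theorem of \cite{JY} says that $G$ is faithful under two conditions. Condition [hyper] asks that all $g$-vector fans of $\cC$ come from hyperplane arrangements. Condition [fp] asks that finite dimensional $\cC(m,m)$-modules be finitely presented over $\cE(m,m)$.

\textbf{The finite case.} Condition [hyper] forces $\cC$ to be maximal rigid finite, but it already fails for the cluster category of type $A_2$. Our first result shows that finiteness is all that is needed.

\textbf{Theorem A} (=Theorem \ref{thm:finite}).
\emph{If $\cC$ has finitely many isomorphism classes of basic maximal rigid objects, then $G$ is faithful for every Frobenius model $\cE$.}

\textbf{Cluster categories.} The introduction of \cite{JY} raises the possibility that $G$ is faithful for all the cluster categories of \cite{BMRRT}. We determine exactly when this holds. For a quiver $Q$ without multiple arrows, $B_Q$ denotes the Artin group of its underlying graph.

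\textbf{Theorem B} (=Theorems \ref{thm:euclid} and \ref{thm:cluster}).
\emph{Let $\cC$ be the cluster category of a finite connected acyclic quiver $Q$, and let $\cE$ be any Frobenius model.}
\begin{enumerate}
\item \emph{$G$ is faithful if and only if $Q$ is Dynkin, or is Euclidean with at least three vertices.}
\item \emph{If $Q$ is Euclidean with at least three vertices, then the green group is $B_Q$.}
\item \emph{If $G$ is not faithful, then the green group is not finitely generated.}
\end{enumerate}

So faithfulness fails in general, and it can hold when there are infinitely many maximal rigid objects. The failure extends well beyond acyclic quivers.

\textbf{Theorem C} (=Theorem \ref{thm:infinite}).
\emph{Suppose that $\cC$ has cluster tilting objects and that their quivers have no loops or $2$-cycles. If one of these quivers is connected and mutation-infinite, then $G$ is not faithful.}

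\textbf{Methods and related work.} Theorem A is a divisibility argument in the tradition of \cite{D,BT,HW}, with torsion classes in the role of chambers. Related results on the contractibility of stability spaces in discrete situations are in \cite{AMY,PSZ,QW}. The relation which causes unfaithfulness is the hexagon relation of \cite{KQ}. It always holds in $\cP_\cE$, and we use Warkentin's forks \cite{W} to show that it can fail in $\cG_\cC$.

The Euclidean case is the hardest. We first show that the green group is a quotient of $B_Q$. We then show that $B_Q$ acts faithfully by spherical twists, using its dual presentation, as \cite{LQ} does in Dynkin type. The difficulty is that affine noncrossing partitions need not form a lattice. McCammond and Sulway \cite{MS} met this difficulty by enlarging the group, and their lattices were interpreted through tame hereditary algebras by Hanson and Reading \cite{HR}. Guided by their construction, we keep the group and enlarge the set of subcategories on which it acts. The faithfulness of the twist action may also be deducible from \cite{OAI}, but we make no use of that preprint.

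We do not obtain a criterion covering every $\cC$. For example, among the Grassmannian cluster categories, two cases are left open in Section \ref{sec:examples}.

\section{Setup}

\begin{Setup}\label{set}
We work in the setting of \cite{JY}.
\begin{enumerate}
\item $k$ is an algebraically closed field and $\dual=\Hom_k(-,k)$.
\item $\cE$ is a $k$-linear Frobenius category whose projective-injective objects form $\add_\cE r$ for an object $r$.
\item The stable category $\cC$ is $\Hom$-finite and $2$-Calabi--Yau, and has split idempotents and non-zero maximal rigid objects.
\item $\mrig\cC$ contains one representative of each isomorphism class of basic maximal rigid objects of $\cC$, chosen to have $r$ as a summand in $\cE$. We identify such an object with its representative and put $A_m=\cE(m,m)$.
\end{enumerate}
Modules are right modules. Paths, and morphisms in groupoids, are composed \emph{from left to right}.
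\end{Setup}

For $\ell,m\in\mrig\cC$ there are triangles $\ell_1\to\ell_0\to m\to\Sigma\ell_1$ and $m\to\ell^0\to\ell^1\to\Sigma m$ with $\ell_i,\ell^i\in\add\ell$, see \cite[cor.\ 2.5]{ZZ}. The first gives a $2$-term silting complex $P^\ell(m)=\big(\cC(\ell,\ell_1)\to\cC(\ell,\ell_0)\big)$. Write $m\geqslant_\ell n$ if $\Hom\big(P^\ell(m),\Sigma P^\ell(n)\big)=0$.

\begin{Definition}[\cite{JY}]
The \emph{mutation graph} has vertex set $\mrig\cC$ and an edge for each mutation. Replacing each edge by two opposite arrows gives the quiver $\Gamma_\cC$. A path $m_1\to\cdots\to m_p$ in $\Gamma_\cC$ is \emph{green} if it is strictly decreasing for $\geqslant_{m_1}$. The \emph{green groupoid} $\cG_\cC$ is the free groupoid on $\Gamma_\cC$, modulo the identification of green paths with the same endpoints.

The groupoid $\cP_\cE$ has the same objects. Its morphisms $\ell\to m$ are the isomorphism classes of two-sided tilting complexes of $A_m$-$A_\ell$-bimodules, composed by derived tensor product.
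\end{Definition}

The following is known. For (i), combine \cite[lem.\ 3.3]{JY} with \cite[secs.\ 2 and 3]{AIR}. Part (ii) is \cite[lem.\ 4.1 and prop.\ 4.2]{JY}. Parts (iii)--(v) are \cite[prop.\ 5.1, lem.\ A.2, lem.\ 5.2 and thm.\ 6.2]{JY}.

\begin{Proposition}\label{pro:known}
Let $\ell,m,n\in\mrig\cC$.
\begin{enumerate}
\item The assignment
\[
 m\mapsto\cT_\ell(m)=\Fac\cC(\ell,m)=\{M\mid\Hom(P^\ell(m),\Sigma M)=0\}
\]
is an isomorphism from $(\mrig\cC,\geqslant_\ell)$ to the poset of functorially finite torsion classes in $\Mod\cC(\ell,\ell)$. The largest element is $\ell$, the smallest is $\Sigma\ell$, and the Hasse diagram is the mutation graph.
\item We have $m\geqslant_\ell n$ if and only if every morphism $\ell\to n$ in $\cC$ factors through $\add m$. This is also equivalent to the vanishing of every morphism $\Sigma^{-1}m\to n$ which factors through $\add\ell$.
\item $\cE(\ell,m)$ is a two-sided tilting complex. We denote its class in $\cP_\cE$ by $[\ell,m]$. It has a two-term resolution by finitely generated projective $A_\ell$-modules, which becomes $P^\ell(m)$ after tensoring with $\cC(\ell,\ell)$.
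\item If $m\geqslant_\ell n$ then $[\ell,m][m,n]=[\ell,n]$.
\item There is a functor $G\colon\cG_\cC\to\cP_\cE$ which sends each green path from $\ell$ to $m$ to $[\ell,m]$.
\end{enumerate}
\end{Proposition}

A morphism $\gamma\colon\ell\to m$ of $\cG_\cC$ gives an equivalence $\Phi_\gamma=-\Lt G(\gamma)\colon\cD(A_m)\to\cD(A_\ell)$, and $\Phi_{\gamma\gamma'}\cong\Phi_\gamma\Phi_{\gamma'}$.

\section{Green paths and hexagons}

\begin{Lemma}\label{lem:between}
For $\ell,m,n,p\in\mrig\cC$ we have
\[
 m\geqslant_\ell n\geqslant_\ell p\quad\Leftrightarrow\quad m\geqslant_\ell p\ \text{ and }\ n\geqslant_m p.
\]
\end{Lemma}

\begin{proof}
We use Proposition \ref{pro:known}(ii) throughout.

$\Rightarrow$: Choose triangles $\ell_1\to\ell_0\to m\to\Sigma\ell_1$ and $n_1\to n_0\to p\xrightarrow{u}\Sigma n_1$ with $\ell_i\in\add\ell$ and $n_i\in\add n$. Let $f\colon m\to p$ be a morphism. The composite $\ell_0\to m\to p$ factors through $\add n$, so it is killed by $u$. Hence $uf$ factors through $\Sigma\ell_1$, and so $uf=0$ because $m\geqslant_\ell n$. Thus $f$ factors through $n_0$.

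$\Leftarrow$: A morphism $\ell\to p$ factors through $\add m$, hence through $\add n$. So $n\geqslant_\ell p$. Let $f\colon\Sigma^{-1}m\to n$ factor through $\add\ell$, and choose a triangle $\Sigma^{-1}p^1\to n\to p^0\to p^1$ with $p^i\in\add p$. The composite of $f$ with $n\to p^0$ is zero because $m\geqslant_\ell p$. So $f$ factors through $\Sigma^{-1}f'$ for some $f'\colon m\to p^1$. As $f'$ factors through $\add n$ and $n$ is rigid, $f=0$.
\end{proof}

If there is a green path from $\ell$ to $m$, then $\gr(\ell,m)$ denotes its class in $\cG_\cC$. The \emph{face} $\cF(d)$ of a rigid object $d$ is the set of $z\in\mrig\cC$ with $d\in\add_\cC z$.

\begin{Lemma}\label{lem:green}
\begin{enumerate}
\item If $\{z\mid z\geqslant_\ell n\}$ is finite, then $\gr(\ell,n)$ exists.
\item If $m\geqslant_\ell n$, then a green path from $\ell$ to $m$ followed by a green path from $m$ to $n$ is green. Thus $\gr(\ell,m)\gr(m,n)=\gr(\ell,n)$ whenever the left side exists.
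\item Any two elements of a finite face are joined by a green path inside that face.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i): Take a maximal chain from $\ell$ to $n$.

(ii): Let $z\to z'$ be an arrow of the second path, so $z>_m z'\geqslant_m n$. Lemma \ref{lem:between} gives first $m\geqslant_\ell z'$, and then $z\geqslant_\ell z'$.

(iii): If $\ell,n\in\cF(d)$ and $z\geqslant_\ell n$, then the identity of $d$ factors through $\add z$, so $z\in\cF(d)$. Now apply (i).
\end{proof}

\begin{Lemma}\label{lem:hexagon}
Let $a_0=d\oplus w_0\oplus w_1$ be basic maximal rigid with $w_0,w_1$ indecomposable, and suppose that every morphism $w_0\to w_1$ factors through $\add d$. Let $a_p=d\oplus w_p\oplus w_{p+1}$, $p\in\BZ$, be obtained by alternating mutation, with arrows $\alpha_p\colon a_p\to a_{p+1}$ and $\beta_p\colon a_{p+1}\to a_p$.
\begin{enumerate}
\item We have $z\geqslant_{a_p}a_{p+2}$ for all $z\in\cF(d)$ and all $p$.
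\item The relation
\begin{equation}\label{equ:hexagon}
 \beta_{p-1}\alpha_{p-1}\alpha_p=\alpha_p\alpha_{p+1}\beta_{p+1}
\end{equation}
holds after applying $G$. If $\cF(d)$ is finite, then it holds in $\cG_\cC$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that every morphism $w_p\to w_{p+1}$ factors through $\add d$. Exchange triangles are given by minimal approximations, so there are exchange triangles
\[
 w_p\to d_p\to w_{p+2}\to\Sigma w_p,\qquad w_{p-1}\to d_{p-1}\to w_{p+1}\to\Sigma w_{p-1}
\]
with $d_p,d_{p-1}\in\add d$. As $a_p$ is rigid, morphisms $w_{p+1}\to w_{p+2}$ factor through $d_p$, and morphisms $w_{p-1}\to w_p$ factor through $d_{p-1}$. By induction these triangles exist for all $p$.

Since $\cC(a_p,\Sigma w_p\oplus\Sigma w_{p+1})=0$, every morphism $a_p\to a_{p+2}$ factors through $\add d$. This proves (i). Taking $p=1$ to ease the notation, (i) and Proposition \ref{pro:known}(iv) give
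\begin{align*}
 [a_1,a_0][a_0,a_1][a_1,a_2]&=[a_1,a_0][a_0,a_2]=[a_1,a_0][a_0,a_3][a_3,a_2]\\
 &=[a_1,a_3][a_3,a_2]=[a_1,a_2][a_2,a_3][a_3,a_2].
\end{align*}
If $\cF(d)$ is finite, then by Lemma \ref{lem:green} the same computation is valid with $\gr(-,-)$ in place of $[-,-]$.
\end{proof}

\begin{Remark}\label{rmk:2cycle}
Suppose that two vertices of the quiver of $\cC(a_0,a_0)$ are not joined by a $2$-cycle. Name them so that there is no arrow corresponding to a morphism $w_0\to w_1$. Then every path from $w_0$ to $w_1$ passes through a summand of $d$, so Lemma \ref{lem:hexagon} applies.
\end{Remark}

\section{Faithfulness in the finite case}

For complexes $X,Y$ write $X\succcurlyeq Y$ if $\Hom(X,\Sigma^iY)=0$ for all $i>0$. For a path $\mu$ from $\ell$ to $m$, put $X_\mu=\Phi_\mu(A_m)\in\cD(A_\ell)$. This complex is perfect. It has no cohomology in positive degrees, being a derived tensor product of modules.

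\begin{Lemma}\label{lem:top}
Let $Y\in\cD(A_\ell)$ be perfect with no cohomology in positive degrees. Put $\overline Y=H^0(Y)\otimes_{A_\ell}\cC(\ell,\ell)$. Then $\overline Y$ is finite dimensional, and
\[
 \cE(\ell,m)\succcurlyeq Y\quad\Leftrightarrow\quad\overline Y\in\cT_\ell(m).
\]
\end{Lemma}

\begin{proof}
The module $M=H^0(Y)$ is finitely generated, so $\overline Y$ is finite dimensional. Put $T=\cE(\ell,m)$. As $T$ has projective dimension at most one, the functor $\Ext^1(T,-)$ is right exact, and $T\succcurlyeq Y$ if and only if $\Ext^1(T,M)=0$.

The kernel of $M\to\overline Y$ is a quotient of a sum of copies of $\cE(\ell,r)$. This module is a summand of $T$, and $T$ is perfect without self-extensions. Hence $\Ext^1(T,M)\cong\Ext^1(T,\overline Y)\cong\Hom(P^\ell(m),\Sigma\overline Y)$. Now use Proposition \ref{pro:known}(i).
\end{proof}

\begin{Lemma}\label{lem:divide}
Suppose that $\mrig\cC$ is finite, and let $\mu$ be a path starting at $\ell$. If $\cE(\ell,m)\succcurlyeq X_\mu$, then $\mu=\gr(\ell,m)\mu'$ in $\cG_\cC$ for some path $\mu'$. If $\mu$ is trivial, then $m=\ell$.
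\end{Lemma}

\begin{proof}
We use induction on the length of $\mu$. If $\mu$ is trivial, then Lemma \ref{lem:top} gives $\cC(\ell,\ell)\in\cT_\ell(m)$, so $m=\ell$.

Let $\mu=\alpha\mu_1$ with $\alpha\colon\ell\to h$ an arrow. Applying $\Phi_\alpha$ to $A_h\succcurlyeq X_{\mu_1}$ gives $\cE(\ell,h)\succcurlyeq X_\mu$. The algebra $\cC(\ell,\ell)$ is $\tau$-tilting finite, so all its torsion classes are functorially finite \cite[thm.\ 3.8]{DIJ}. Hence there is an $n$ with $\cT_\ell(n)=\cT_\ell(h)\cap\cT_\ell(m)$. Lemma \ref{lem:top} gives $\cE(\ell,n)\succcurlyeq X_\mu$.

Since $h\geqslant_\ell n$, we have $\cE(\ell,n)\cong\Phi_\alpha\cE(h,n)$. Therefore $\cE(h,n)\succcurlyeq X_{\mu_1}$, and by induction $\mu_1=\gr(h,n)\mu_2$ for a path $\mu_2$. Lemma \ref{lem:green} now gives
\[
 \mu=\gr(\ell,n)\mu_2=\gr(\ell,m)\gr(m,n)\mu_2.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:finite}
If $\mrig\cC$ is finite, then $G$ is faithful.
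\end{Theorem}

\begin{proof}
Put $\Delta_\ell=\gr(\ell,\Sigma\ell)$. For an arrow $\alpha\colon\ell\to m$, Lemma \ref{lem:green}(ii) gives $\Delta_\ell=\alpha\gr(m,\Sigma\ell)$ and $\Delta_m=\gr(m,\Sigma\ell)\,\Sigma\alpha$. Hence
\[
 \alpha^{-1}=\gr(m,\Sigma\ell)\Delta_\ell^{-1},\qquad\Delta_\ell^{-1}\alpha=(\Sigma\alpha)\Delta_m^{-1}.
\]
So every morphism of $\cG_\cC$ has the form $\mu\lambda^{-1}$ for paths $\mu,\lambda$. It remains to show that parallel paths $\mu,\lambda$ with $G(\mu)=G(\lambda)$ are equal in $\cG_\cC$. We use induction on the length of $\lambda$.

Let $\lambda$ be trivial. If $\mu$ began with an arrow $\ell\to h$, then $\cE(\ell,h)\succcurlyeq X_\mu\cong X_\lambda$, contradicting the last part of Lemma \ref{lem:divide}. So $\mu$ is trivial.

Let $\lambda=\alpha\lambda'$ with $\alpha\colon\ell\to h$ an arrow. Then $\cE(\ell,h)\succcurlyeq X_\lambda\cong X_\mu$, so $\mu=\alpha\mu'$ by Lemma \ref{lem:divide}. Now $G(\mu')=G(\lambda')$, and induction applies.
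\end{proof}

\section{Bridges and unfaithfulness}

A \emph{bridge} is an edge of the mutation graph which lies on no cycle.

\begin{Proposition}\label{pro:bridge}
\begin{enumerate}
\item Suppose that the mutation of $a$ at $w$ is a bridge, and that $a$ has another indecomposable summand which is not joined to $w$ by a $2$-cycle. Then $G$ is not faithful.
\item If the component of $a$ contains infinitely many bridges, then the group $\cG_\cC(a,a)$ is not finitely generated.
\end{enumerate}
\end{Proposition}

\begin{proof}
For a bridge $e$, define a functor $\chi_e$ from the free groupoid on $\Gamma_\cC$ to $\BZ$ by sending both arrows of $e$ to $1$ and all other arrows to $0$. A green path repeats no vertex. So it crosses $e$ once if $e$ separates its endpoints, and otherwise not at all. Hence $\chi_e$ descends to $\cG_\cC$.

(i): By Remark \ref{rmk:2cycle}, the bridge is $e=\{a_{p-1},a_p\}$ in a sequence as in Lemma \ref{lem:hexagon}. The vertex $a_{p+1}$ does not lie on $e$. So $\chi_e$ takes the values $2$ and $0$ on the two sides of \eqref{equ:hexagon}, while $G$ takes the same value on both.

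(ii): Each $\chi_e$ is non-zero on $\cG_\cC(a,a)$, but a given element is killed by all but finitely many of them.
\end{proof}

Warkentin \cite{W} introduced a class of quivers called \emph{forks}. A fork has at least three vertices, one of which is distinguished as its \emph{point of return}. We need two facts about them; see \cite[thm.\ 3.2 and lem.\ 2.5]{W} or \cite[sec.\ 2]{Er}.
\begin{itemize}
\item Every connected mutation-infinite quiver is mutation equivalent to a fork.
\item Mutating a fork at a vertex $v$ other than its point of return gives a fork with point of return $v$ and with strictly more arrows.
\end{itemize}

\begin{Theorem}\label{thm:infinite}
Suppose that $\cC$ has cluster tilting objects and that their quivers have no loops or $2$-cycles. If the quiver of $m$ is connected and mutation-infinite, then $G$ is not faithful and $\cG_\cC(m,m)$ is not finitely generated.
\end{Theorem}

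\begin{proof}
Here the maximal rigid objects are the cluster tilting objects \cite[thm.\ 2.6]{ZZ}, and their mutation induces quiver mutation \cite[thm.\ II.1.6]{BIRS}. So some $a$ in the component of $m$ has a fork as its quiver.

Consider a walk without backtracking which starts at $a$ with a mutation away from the point of return. The number of arrows strictly increases along it, so the walk never returns to $a$. Hence its first edge is a bridge. The same argument applies to each later edge, so there are infinitely many bridges. Apply Proposition \ref{pro:bridge}.
\end{proof}

\section{Generators of the green group in Euclidean type}\label{sec:gen}

\begin{Setup}\label{set:euclid}
In Sections \ref{sec:gen}--\ref{sec:free}, $Q$ is an acyclic Euclidean quiver with $N\geqslant3$ vertices and $\cC$ is its cluster category. We write $m_0=P_1\oplus\cdots\oplus P_N$ for the image of $kQ$. The loop $\sigma_i\in\cG_\cC(m_0,m_0)$ is the mutation at $P_i$ followed by the mutation back.
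\end{Setup}

The mutation graph is connected \cite{BMRRT}, and the quivers of the cluster tilting objects have no loops or $2$-cycles \cite{BMR}. The \emph{transjective} objects are the $\Sigma^jP_i$, that is, the indecomposable preprojective and preinjective modules and the $\Sigma P_i$. A basic rigid regular module has at most $N-2$ indecomposable summands. Therefore the two ends of any edge share a transjective summand.

\begin{Lemma}\label{lem:transjective}
Let $x$ be transjective and let $m\in\cF(x)$. Then $\cF(x)$ is finite. If $x$ is preprojective, then $\gr(m_0,m)$ exists. Otherwise $\gr(m,\Sigma m_0)$ exists.
\end{Lemma}

\begin{proof}
Deleting a vertex of $Q$ leaves a union of Dynkin quivers. By applying powers of $\tau$, we see that a non-zero preprojective module has non-zero maps to all but finitely many indecomposable modules. Dually, a non-zero preinjective module receives non-zero maps from all but finitely many.

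If $x$ is preprojective and $z\geqslant_{m_0}m$, then the torsion-free class paired with $\cT_{m_0}(z)$ is annihilated by $\Hom(x,-)$. So there are finitely many such $z$.

Otherwise, $\cT_{m_0}(m)$ is annihilated by $\Hom(-,\tau x)$, where $\tau\Sigma P_i$ means the $i$th injective. So there are finitely many $z$ with $m\geqslant_{m_0}z$. By Lemma \ref{lem:between} these are exactly the $z$ with $z\geqslant_m\Sigma m_0$. In both cases Lemma \ref{lem:green}(i) applies.

The last argument also shows that $\cF(\Sigma P_i)$ is finite. Applying powers of $\Sigma$ shows that every $\cF(x)$ is finite.
\end{proof}

\begin{Proposition}\label{pro:surj}
The loops $\sigma_i$ satisfy the Artin relations of $Q$ and generate $\cG_\cC(m_0,m_0)$. Thus there is a surjection $B_Q\to\cG_\cC(m_0,m_0)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: The relations.} Let $i\ne j$ and let $d$ be the sum of the other summands of $m_0$. The face $\cF(\Sigma d)$ consists of the support tilting modules of the full subquiver on $i,j$. So $\cF(d)$ is a square if $i,j$ are not adjacent and a pentagon if they are.

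Label this polygon as in Lemma \ref{lem:hexagon}. By Lemmas \ref{lem:hexagon}(i) and \ref{lem:green}, each of the two arrows leaving $a_p$ extends to a green path to $a_{p+2}$ inside the polygon. So both arcs from $a_p$ to $a_{p+2}$ are green. Dropping the indices, this says $\alpha^2=\beta^2$ for the square and $\alpha^2=\beta^3$ for the pentagon. The loops $\sigma_i,\sigma_j$ are $\alpha\beta$ and $\beta\alpha$. In the square,
\[
 (\alpha\beta)(\beta\alpha)=\alpha^4=(\beta\alpha)(\alpha\beta),
\]
and in the pentagon,
\[
 (\alpha\beta)(\beta\alpha)(\alpha\beta)=\alpha^5=(\beta\alpha)(\alpha\beta)(\beta\alpha).
\]
This computation is the one in \cite[sec.\ 2]{KQ}.

\emph{Step 2: Base paths.} Let $P_i$ be simple. Applying Lemmas \ref{lem:transjective} and \ref{lem:green}(ii) to $P_i\oplus\bigoplus_{j\ne i}\Sigma P_j$ shows that $\Delta=\gr(m_0,\Sigma m_0)$ exists. Define $b_m\colon m_0\to m$ by
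\[
 b_m=\begin{cases}\gr(m_0,m)&\text{if $m$ has a preprojective summand,}\\ \Delta\gr(m,\Sigma m_0)^{-1}&\text{if $m$ has another transjective summand.}\end{cases}
\]
The two formulae agree when both apply, by Lemma \ref{lem:green}(ii).

Let $e=\{m,m'\}$ be an edge with $m>_{m_0}m'$ and with arrows $\alpha\colon m\to m'$, $\beta\colon m'\to m$. Its ends share a transjective summand, so one of the formulae applies to both. Lemmas \ref{lem:between} and \ref{lem:green}(ii) then give $b_m\alpha=b_{m'}$. Put
\[
 s_e=b_m\alpha\beta b_m^{-1}=b_{m'}\beta\alpha b_{m'}^{-1}.
\]
Then $b_m\alpha b_{m'}^{-1}=1$ and $b_{m'}\beta b_m^{-1}=s_e$. Hence the $s_e$ generate $\cG_\cC(m_0,m_0)$. For the edges at $m_0$ they are the $\sigma_i$.

\emph{Step 3: Generation.} Let $f=\{a,a'\}$ be an edge and $w$ a common indecomposable summand of its ends. Let $e$ and $e'$ be the mutations of $a$ and $a'$ at $w$. Suppose that the face obtained by fixing the other $N-2$ common summands is finite. Then \eqref{equ:hexagon} holds in $\cG_\cC$, and it shows that
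\begin{equation}\label{equ:transport}
 \text{$s_{e'}$ is conjugate to $s_e$ by a power of $s_f$.}
\end{equation}
For $x$ transjective and $m\in\cF(x)$, let $K_x(m)$ be the group generated by the $s_e$ for the edges $e$ at $m$ inside $\cF(x)$. The face $\cF(x)$ is finite and connected, so by \eqref{equ:transport} the group $K_x=K_x(m)$ does not depend on $m$.

Let $K(m)$ be generated by the $s_e$ for all edges at $m$. Suppose that all summands of $a$ are transjective. Since $N-2\geqslant1$, Lemma \ref{lem:transjective} shows that \eqref{equ:transport} applies to every edge at $a$. So $K(a)=K(a')$ for every neighbour $a'$. The objects $\Sigma^jm_0$ are joined by mutations at sinks and sources, which pass only through such objects $a$. Hence $K(\Sigma^jm_0)=K(m_0)$ for all $j$.

Finally, each edge $e$ lies in some $\cF(x)$, and $x$ is a summand of some $\Sigma^jm_0$. Therefore $s_e\in K_x\subseteq K(\Sigma^jm_0)=K(m_0)$.
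\end{proof}

\section{A graded model for the action}

Put $A=A_{m_0}$ and view the simple $kQ$-modules $S_i$ as $A$-modules. Write $\Hom^*$ for the total graded $\Hom$ space, and put $q_{ij}=\dim\Ext^1_{kQ}(S_i,S_j)$. Part (i) of the next lemma goes back to Keller and Reiten \cite{KR1}.

\begin{Lemma}\label{lem:spherical}
\begin{enumerate}
\item Each $S_i$ is perfect over $A$. The spaces $\Ext^p_A(S_i,S_j)$ have dimensions $\delta_{ij},q_{ij},q_{ji},\delta_{ij}$ for $p=0,1,2,3$, and vanish otherwise. Composition pairs $\Ext^p_A(S_i,S_j)$ perfectly with $\Ext^{3-p}_A(S_j,S_i)$.
\item For perfect $X$, the object $\Phi_{\sigma_i}X$ is the fibre of the coevaluation $X\to\dual\Hom^*(X,S_i)\otimes S_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $m^*$ be the mutation of $m_0$ which replaces $P_i$ by $P_i^*$. The exchange triangles lift to conflations $P_i\to b\to P_i^*$ and $P_i^*\to b'\to P_i$ with $b,b'$ in $\add_\cE\big(r\oplus\bigoplus_{j\ne i}P_j\big)$. The extension spaces between $P_i$ and $P_i^*$ are one dimensional \cite{BMRRT}. So there is a projective resolution
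\[
 0\to\cE(m_0,P_i)\to\cE(m_0,b)\to\cE(m_0,b')\to\cE(m_0,P_i)\to S_i\to0.
\]
Its differentials come from radical morphisms of $\cC$, which gives the dimensions. Applying $\Hom_A(-,A)$ gives the analogous resolution of $\dual S_i$. Hence $\RHom_A(S_i,A)\cong\Sigma^{-3}\dual S_i$, so $\dual\Hom(S_i,X)\cong\Hom(X,\Sigma^3S_i)$ naturally in $X$. This proves (i).

For $y\in\add_\cE m_0$, consider the composition map
\[
 \cE(m^*,y)\Lt_{A_{m^*}}\cE(m_0,m^*)\to\cE(m_0,y).
\]
It is an isomorphism if $y\in\add_\cE m^*$. For $y=P_i$, the second conflation resolves $\cE(m^*,P_i)$ and identifies the source with the complex $\cE(m_0,P_i^*)\to\cE(m_0,b')$. Its only cohomology is the kernel of $\cE(m_0,P_i)\to S_i$. Taking $y=m_0$ shows that $G(\sigma_i)$ is the kernel of the bimodule map $A\to\End_k(S_i)$. Tensoring with $X$ gives (ii).
\end{proof}

Let $\Lambda$ be a minimal strictly unital $A_\infty$-model of the full subcategory of $\cD(A)$ on the $S_i$; see \cite[ch.\ I]{Se} for $A_\infty$-categories and twisted complexes. Give $\Ext^0$ and $\Ext^1$ \emph{weight} $0$, and give $\Ext^2$ and $\Ext^3$ weight $1$.

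All operations of $\Lambda$ preserve the weight. Indeed, on inputs of positive degrees $p_1,\dots,p_s$ the output has degree $2+\sum(p_t-1)$. If this is $2$, then all inputs have degree $1$, and the output is zero because $Q$ has no oriented cycles. If it is $3$, then exactly one input has weight $1$. In higher degrees the output is zero.

So there is an $A_\infty$-category with objects $S_i^j$, $j\in\BZ$, in which the morphisms $S_i^j\to S_{i'}^{j'}$ are the morphisms $S_i\to S_{i'}$ of weight $j'-j$. Let $\cD$ be its triangulated category of twisted complexes. Forgetting the weights gives an exact functor $\pi\colon\cD\to\cD(A)$ with
\begin{equation}\label{equ:cover}
 \Hom(\pi X,\pi Y)=\bigoplus_{j\in\BZ}\Hom(X,Y\{j\}),
\end{equation}
where $\{j\}$ raises the upper indices by $j$.

The $S_i^0$ generate a subcategory $\cH\simeq\cD^b(kQ)$. By the perfect pairing, $\Sigma^3S_i^{j+1}$ represents $\dual\Hom(S_i^j,-)$. Hence $\cD$ has a Serre functor $\nu$, with $\nu S_i^j\cong\Sigma^3S_i^{j+1}$. For $\cX\subseteq\cH$ put $\cX_j=\nu^j\cX$. The $\cH_j$ generate $\cD$, and
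\[
 \Hom(\cH_j,\cH_{j'})=0\quad\text{unless $j'-j\in\{0,1\}$.}
\]
Thus each $X\in\cD$ has components $X_j\in\cH_j$, which are exact functors of $X$ and are almost all zero. There are triangles $X_{\geqslant j}\to X\to X_{<j}$.

For an exceptional object $E\in\cH$, define $R_EX$ by the triangle
\[
 R_EX\to X\to\bigoplus_j\dual\Hom^*(X,\nu^jE)\otimes\nu^jE.
\]
Then $\Psi R_EX\cong R_{\Psi E}\Psi X$ for each exact autoequivalence $\Psi$. Moreover $R_EE\cong\Sigma^{-1}\nu E$. If $X\in\cH$ and $\Hom^*(E,X)=0$, then $R_EX$ is the right mutation of $X$ through $E$.

The $R_{S_i^0}$ are the graded versions of the inverse spherical twists of \cite{KS,ST}. They are autoequivalences and satisfy the Artin relations. So $B_Q$ acts on the isomorphism classes of objects of $\cD$ and on its thick subcategories, commuting with $\nu$. Lemma \ref{lem:spherical}(ii) and \eqref{equ:cover} give
\begin{equation}\label{equ:intertwine}
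 \pi(gX)\cong\Phi_g(\pi X)\qquad(g\in B_Q,\ X\in\cD).
\end{equation}

From now on, angle brackets denote thick closure and perpendicular categories are taken in $\cH$. A thick subcategory of $\cH$ is \emph{exceptional} if it is generated by an exceptional sequence, possibly empty. We use two published results.
\begin{itemize}
\item Every exceptional sequence in $\cH$ extends to a complete one, and mutations act transitively on the complete ones up to shift \cite{CB}. If $\cA\subseteq\cB$ are exceptional, then so are $\cB\cap\cA^\perp$ and $\cB\cap\lp\cA$.
\item Let $w$ be a Coxeter element of the affine Weyl group of $Q$. The dual Artin group has a generator for each reflection occurring in a factorisation of $w$ into $N$ reflections, and all these factorisations have the same product in it. The natural map from $B_Q$ to the dual Artin group is an isomorphism \cite[thm.\ C]{MS}, \cite{PS}.
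\end{itemize}
Number the vertices so that $(S_1^0,\dots,S_N^0)$ is an exceptional sequence, and put $c=\sigma_N\cdots\sigma_1\in B_Q$. Mutation of exceptional sequences induces Hurwitz moves on the associated reflections. So each exceptional object $E$ gives an element $t_E\in B_Q$, with $t_{S_i^0}=\sigma_i$ and with
\[
 t_{E_N}\cdots t_{E_1}=c
\]
for every complete exceptional sequence $(E_1,\dots,E_N)$. If $\cA$ is generated by an exceptional sequence $(E_1,\dots,E_s)$, put $t_\cA=t_{E_s}\cdots t_{E_1}$. Completing by a fixed sequence in $\lp\cA$ shows that this depends only on $\cA$.

\begin{Lemma}\label{lem:t}
Let $\cA,\cB$ be exceptional subcategories of $\cH$.
\begin{enumerate}
\item If $\Hom(\cB,\cA)=0$, then $t_{\langle\cA,\cB\rangle}=t_\cB t_\cA$.
\item The element $t_\cA$ sends $\cA_j$ onto $\cA_{j+1}$, and acts on $(\cA^\perp)_j$ by right mutation through $\cA_j$.
\item The functor $\theta=\nu^{-1}c$ restricts to an autoequivalence of $\cH$. We have $\theta\cA=\tau^{-1}\cA$ and $ct_\cA c^{-1}=t_{\theta\cA}$.
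\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) is immediate. For an exceptional pair $(E,F)$ it gives $t_{R_FE}=t_Ft_Et_F^{-1}$. The $R_E$ obey the same rule, so by transitivity $t_E$ acts on objects as $R_E$. This proves (ii) when $\cA=\langle E\rangle$, and it proves the statement about $\cA^\perp$ in general.

Now let $\cA=\langle\cA',E\rangle$ with $\Hom^*(E,\cA')=0$, and use induction. The category $\cA$ is generated by $\cA'$ and $\cA\cap\cA'^\perp$. The element $t_{\cA'}$ sends these to $\cA'_1$ and $\langle E\rangle$. Then $t_E$ sends those to $(\cA\cap\lp E)_1$ and $\langle E\rangle_1$, which generate $\cA_1$.

For (iii), part (ii) gives $c\cH=\cH_1$. Put $\cA'=\lp\cA$ and $\cA''=\lp\cA'=\tau^{-1}\cA$. Then $c=t_{\cA'}t_\cA=t_{\cA''}t_{\cA'}$, whence $ct_\cA=t_{\cA''}c$. Also $c\cA=t_{\cA''}\cA''=\cA''_1$ by (ii).
\end{proof}

\section{Freeness of the graded action}\label{sec:free}

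Put $\cU_h=\langle\cH_j\mid j\geqslant h\rangle$. We will prove that $\cU_0$ has trivial stabiliser in $B_Q$.

Let $\cR=\bigoplus_{x\in\BX}\cR^x\subset\cH$ be generated by the regular modules, with one factor for each tube. The factors are mutually orthogonal. Each is stable under the Serre functor of $\cH$, and $\theta$ permutes them. The following classification is known \cite{Di}. We include the short proof.

\begin{Lemma}\label{lem:thick}
\begin{enumerate}
\item A thick subcategory of $\cH$ is exceptional or is contained in $\cR$.
\item A thick subcategory $\cZ\subseteq\cR^x$ has exactly one of the following forms. Either it is exceptional, and we call it \emph{small}. Or $\cZ=\cR^x\cap\lp\cA$ for a unique exceptional $\cA\subseteq\cR^x$, and we call it \emph{large}.
\item If $\cZ$ is large, then $\cZ^\perp\subseteq\cR$, and every thick subcategory of $\cR^x$ containing $\cZ$ is large.
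\end{enumerate}
\end{Lemma}

\begin{proof}
If a thick subcategory $\cW$ contains an exceptional object $E$, then $\cW=\langle\cW\cap E^\perp,E\rangle$. By iteration, $\cW$ is exceptional if all its indecomposables are. If $E$ is preprojective or preinjective, then $E^\perp$ is of Dynkin type. This proves (i).

Let the tube have rank $\rho$. If $\cZ$ is not exceptional, then it contains an indecomposable of quasi-length at least $\rho$. Taking the kernel of an endomorphism if necessary, it contains one of quasi-length exactly $\rho$, say $M$.

Suppose now only that $\cZ$ contains such an $M$. The quasi-simples other than the top of $M$ generate an exceptional subcategory $\cB$ of type $A_{\rho-1}$, with $\Hom^*(M,\cB)=0$ and $\langle\cB,M\rangle=\cR^x$. Hence $\cZ=\langle\cZ\cap\cB,M\rangle=\cR^x\cap\lp\cA$, where $\cA=\cB\cap(\cZ\cap\cB)^\perp$. Uniqueness holds because $\cA=\cR^x\cap\cZ^\perp$.

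If $\cZ$ had both forms, then $\cR^x$ would be exceptional and stable under the Serre functor, hence a direct factor of the connected category $\cH$. This is impossible. Finally, the class of $M$ is the null root, so the indecomposables in $M^\perp$ have defect zero and are regular. This proves (ii) and (iii).
\end{proof}

Given thick subcategories $\cV(j)\subseteq\cH$, the category $\cV=\langle\cV(j)_j\mid j\in\BZ\rangle$ consists of the $X$ with $X_j\in\cV(j)_j$ for all $j$. We call the $\cV(j)$ its \emph{layers}.

\begin{Lemma}\label{lem:layers}
Let $\cA$ be exceptional and $l\in\BZ$. Suppose that $\cA\subseteq\cV(j)$ for $j\geqslant l$, and that $\cV(j)\subseteq\cA^\perp\cap\lp\cA$ for $j<l$. Then $t_\cA\cV$ is obtained from $\cV$ by replacing $\cV(l)$ with $\cV(l)\cap\lp\cA$. Likewise, $t_\cA^{-1}\cV$ is obtained by replacing $\cV(l-1)$ with $\langle\cV(l-1),\cA\rangle$.
\end{Lemma}

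\begin{proof}
For $j\geqslant l$, the layer $\cV(j)$ is generated by $\cA$ together with either $\cV(j)\cap\cA^\perp$ or $\cV(j)\cap\lp\cA$. By Lemma \ref{lem:t}(ii), $t_\cA$ sends $(\cV(j)\cap\cA^\perp)_j$ onto $(\cV(j)\cap\lp\cA)_j$ and $\cA_j$ onto $\cA_{j+1}$. It fixes the layers below $l$.
\end{proof}

\begin{Definition}
Let $h\in\BZ$, and let $l\colon\BX\to\BZ$ satisfy $l(x)\leqslant h$ for all $x$. The \emph{standard} subcategory $\cS(h,l)$ has $j$th layer $\cH$ for $j\geqslant h$, and $\bigoplus_{l(x)\leqslant j}\cR^x$ for $j<h$. Thus $\cU_h=\cS(h,h)$. The element $c$ permutes the standard subcategories and raises $h$ by one.

A \emph{step} from a thick subcategory $\cV$ is a thick subcategory $\cV'$ with $\nu\cV\subseteq\cV'\subseteq\cV$. For a step from $\cS(h,l)$ we put
\[
 \cW=\cH\cap\nu^{-h}\cV',\qquad\cZ^x=\cR^x\cap\nu^{-l(x)}\cV'.
\]
Note that $\cR^x\subseteq\cW$ whenever $l(x)<h$.
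\end{Definition}

The next lemma is the key point. It says that a step from a standard subcategory again has layers.

\begin{Lemma}\label{lem:split}
A step $\cV'$ from $\cV=\cS(h,l)$ is generated by $\nu\cV$, by $\cW_h$, and by the $(\cZ^x)_{l(x)}$ with $l(x)<h$.
\end{Lemma}

\begin{proof}
We may assume $h=0$. Let $X\in\cV$. By Serre duality, the categories $\langle\cR^x_j\mid j\in\BZ\rangle$ are mutually orthogonal. So $X_{<0}$ is a finite direct sum of objects $Y^x\in\langle\cR^x_j\mid l(x)\leqslant j<0\rangle$.

Fix $x$ with $l(x)<0$, put $Y=Y^x$, and let $\mathbb S$ be the Serre functor of $\cH$. Naturally in $P\in\cH$,
\[
 \Hom(Y,P)\cong\Hom(Y_{-1},P)\cong\dual\Hom(P,\nu Y_{-1})\cong\Hom(\mathbb S^{-1}\nu Y_{-1},P).
\]
By Yoneda's lemma, every morphism $Y\to P$ factors through $\mathbb S^{-1}\nu Y_{-1}$. This object lies in $\cR^x$, and $\cR^x\subseteq\nu\cV$.

Hence the connecting morphism $X_{<0}\to\Sigma X_0$ vanishes in the Verdier quotient $\cV/\nu\cV$. The object $X_{\geqslant1}$ vanishes there too, as do the components of $Y^x$ in degrees above $l(x)$. So in the quotient,
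\[
 X\cong X_0\oplus\bigoplus_x Y^x_{l(x)}.
\]
As $\cV'/\nu\cV$ is thick, $X$ lies in $\cV'$ if and only if all these summands do.
\end{proof}

For a thick subcategory $\cZ\subseteq\cR^x$, define
\[
 \big(t(\cZ),d(\cZ)\big)=\begin{cases}(t_\cA,\,0)&\text{if $\cZ=\cR^x\cap\lp\cA$ is large,}\\(t_\cZ^{-1},\,1)&\text{if $\cZ$ is small.}\end{cases}
\]
Elements $t(\cZ)$ from different tubes commute by Lemma \ref{lem:t}(i), and $t(\cZ)=1$ if the tube is homogeneous.

A \emph{datum} for $\cS(h,l)$ consists of $\varepsilon\in\{0,1\}$ and thick subcategories $\cZ^x\subseteq\cR^x$ such that $l'(x)=l(x)+d(\cZ^x)$ is at most $h+\varepsilon$ for all $x$. It defines
\[
 g=\prod_xt(\cZ^x)\in B_Q,\qquad\cN=\cS(h+\varepsilon,l').
\]
Apply Lemma \ref{lem:layers} to one tube at a time. This shows that $g\cN$ is a step from $\cS(h,l)$, that its categories $\cZ^x$ are the given ones, and that
\[
 \cW=\lp\Big(\bigoplus_{l(x)=h}\cA^x\Big)\ \text{ if $\varepsilon=0$,}\qquad
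 \cW=\bigoplus_{l(x)<h}\cR^x\oplus\bigoplus_{l(x)=h}\cZ^x\ \text{ if $\varepsilon=1$.}
\]
In the first formula, $\cZ^x=\cR^x\cap\lp\cA^x$. We call these steps \emph{tubular}. A tubular step determines its datum, since $\varepsilon=1$ exactly when $\cW\subseteq\cR$. By Lemma \ref{lem:split}, a step is tubular if and only if $\cW\subseteq\cR$, or $\cW$ is exceptional with $\cW^\perp\subseteq\cR$.

A step is \emph{exceptional} if it starts from some $\cU_h$ and $\cW$ is exceptional. It then equals $t_\cA\cU_h$ with $\cA=\cW^\perp$, by Lemma \ref{lem:layers}.

\begin{Lemma}\label{lem:cases}
If $\cV'\supseteq\cV''$ are steps from a standard subcategory, then both are tubular or both are exceptional.
\end{Lemma}

\begin{proof}
Let $\cW'\supseteq\cW''$ be the associated subcategories of $\cH$. If $l(x)<h$ for some $x$, then both contain $\cR^x$, and both steps are tubular by Lemma \ref{lem:thick}(i) and (iii).

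Now let the steps start from $\cU_h$. If $\cW'\subseteq\cR$, then both are tubular. Otherwise $\cW'$ is exceptional. If $\cW''$ is also exceptional we are done. If not, then $\cW''$ lies in $\cR$ and has a large factor. So $\cW'^\perp\subseteq\cR$, and both steps are tubular.
\end{proof}

Let $L$ be the set of symbols $g*\cV$, with $g\in B_Q$ and $\cV$ standard, subject to $gc*\cV=g*c\cV$. The group $B_Q$ acts on $L$ from the left, and we say that $g*\cV$ \emph{lies over} the subcategory $g\cV$.

\begin{Proposition}\label{pro:lift}
For each $\xi\in L$ over $\cV$ and each step $\cV'$ from $\cV$, there is an element $\xi\cdot\cV'\in L$ over $\cV'$, such that the following hold.
\begin{enumerate}
\item $\xi\cdot\cV=\xi$, and $(g*\cU_0)\cdot gt_\cA\cU_0=gt_\cA*\cU_0$ for exceptional $\cA$.
\item $(\xi\cdot\cV')\cdot\cV''=\xi\cdot\cV''$ whenever $\cV\supseteq\cV'\supseteq\cV''\supseteq\nu\cV$.
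\end{enumerate}
\end{Proposition}

\begin{proof}
First let $\xi=1*\cV$ with $\cV$ standard. Put
\[
 \xi\cdot\cV'=\begin{cases}t_\cA*\cV&\text{for an exceptional step $\cV'=t_\cA\cV$,}\\ g*\cN&\text{for a tubular step $\cV'=g\cN$.}\end{cases}
\]
Suppose that the step is of both kinds. If $\varepsilon=0$, then $g=t_\cA$ and $\cN=\cV$. If $\varepsilon=1$, then $g=t_\cW^{-1}$ and $\cN=c\cV$, while $t_\cW^{-1}c=t_\cA$. So the two formulae agree.

By Lemma \ref{lem:t}(iii), replacing $(\cV,\cV')$ by $(c\cV,c\cV')$ multiplies the result on the left by $c$. The definition therefore extends uniquely to a $B_Q$-equivariant one on all of $L$. Part (i) is clear. For (ii) we may take $\xi=1*\cV$ and use Lemma \ref{lem:cases}.

Let $\cV'=t_{\cA'}\cV$ and $\cV''=t_{\cA''}\cV$ be exceptional steps. Then $\cA'\subseteq\cA''$, and $t_{\cA''}=t_{\cA'}t_\cB$ for $\cB=\cA''\cap\cA'^\perp$. So $t_{\cA'}^{-1}\cV''$ is the exceptional step $t_\cB\cV$, and (ii) follows.

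Let $\cV'=g'\cN'$ and $\cV''=g''\cN''$ be tubular steps. Their data satisfy $\varepsilon'\leqslant\varepsilon''$, and $\cZ''\subseteq\cZ'$ in each tube. In each tube define $\cY$ as follows, taking perpendicular categories inside $\cR^x$.
\[
\begin{array}{lll}
 \cZ'&\cZ''&\cY\\ \hline
 \text{large, }\lp\cA'\quad&\text{large, }\lp\cA''\quad&\lp(\cA''\cap\cA'^\perp)\\
 \text{large, }\lp\cA'&\text{small}&\langle\cA',\cZ''\rangle\\
 \text{small}&\text{small}&\lp(\cZ'\cap\lp\cZ'')
\end{array}
\]
There is no other case, by Lemma \ref{lem:thick}(iii). In each row, Lemma \ref{lem:t}(i) gives
\[
 t(\cZ'')=t(\cZ')t(\cY),\qquad d(\cZ'')=d(\cZ')+d(\cY).
\]
Hence $\varepsilon''-\varepsilon'$ and the $\cY^x$ form a datum for $\cN'$, which defines the pair $(g'^{-1}g'',\cN'')$. Its step is $g'^{-1}g''\cN''=g'^{-1}\cV''$. Therefore $(\xi\cdot\cV')\cdot\cV''=g''*\cN''=\xi\cdot\cV''$.
\end{proof}

\begin{Theorem}\label{thm:free}
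If $g\in B_Q$ and $g\cU_0=\cU_0$, then $g=1$.
\end{Theorem}

\begin{proof}
Let $\cU_0=\cV_0\supseteq\cV_1\supseteq\cdots\supseteq\cV_s$ be a sequence of steps. Starting from $1*\cU_0$, Proposition \ref{pro:lift} lifts it to $L$. We claim that the end of the lift depends only on $\cV_s$.

Put $\cV_{i,j}=\langle\cV_i,\cU_j\rangle$ for $0\leqslant i,j\leqslant s$. Then $\nu\cV_{i,j}\subseteq\cV_{i+1,j+1}$. So $\cV_{i+1,j}$, $\cV_{i,j+1}$ and $\cV_{i+1,j+1}$ are all steps from $\cV_{i,j}$. By Proposition \ref{pro:lift}(ii), the lifts of all monotone paths from $(0,0)$ to $(s,s)$ have the same end.

We have $\cV_{0,j}=\cV_{i,0}=\cU_0$, and $\cV_{i,s}=\cV_i$ because $\cU_i\subseteq\cV_i$. So the path through $(0,s)$ is the given sequence, preceded by trivial steps. The path through $(s,0)$ is the sequence $\langle\cV_s,\cU_j\rangle$, preceded by trivial steps, and this depends only on $\cV_s$. The claim follows.

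Now $t_\cA^{-1}=c^{-1}t_{\lp\cA}$, and conjugation by $c$ permutes the $t_\cA$. Hence $c^eg=t_{\cA_1}\cdots t_{\cA_s}$ for some $e\geqslant0$ and some exceptional subcategories $\cA_1,\dots,\cA_s$. Applying the partial products to $\cU_0$ gives a sequence of steps whose lift ends at $c^eg*\cU_0$. The sequence $\cU_0\supseteq\cdots\supseteq\cU_e$ has a lift ending at $c^e*\cU_0$.

Both sequences end at $\cU_e$, so $c^eg*\cU_0=c^e*\cU_0$. By the definition of $L$, this means that $g$ is a power of $c$ which fixes $\cU_0$. Since $c^j\cU_0=\cU_j$, we get $g=1$.
\end{proof}

\section{Faithfulness for cluster categories}

\begin{Theorem}\label{thm:euclid}
Under Setup \ref{set:euclid}, the map $B_Q\to\cG_\cC(m_0,m_0)$ is an isomorphism and $G$ is faithful.
\end{Theorem}

\begin{proof}
The groupoid is connected, and the map is surjective by Proposition \ref{pro:surj}. So it suffices to show that $g=1$ whenever $g\in B_Q$ satisfies $\Phi_gS_i\cong S_i$ for all $i$.

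By \eqref{equ:intertwine}, $\pi(gS_i^0)\cong\pi S_i^0$. Decompose such an isomorphism and its inverse according to \eqref{equ:cover}. Since $\End(S_i^0)=k$, some $S_i^{j_i}$ is a summand of the indecomposable object $gS_i^0$. Hence $gS_i^0\cong S_i^{j_i}$. As $\Ext^1$ has weight zero and $Q$ is connected, all the $j_i$ equal one integer $j$.

Thus $g\cU_0=\cU_j=c^j\cU_0$, and Theorem \ref{thm:free} gives $g=c^j$. By Lemma \ref{lem:t}(iii), $\tau^{-j}\langle S_i^0\rangle=\langle S_i^0\rangle$ for every $i$. For a simple projective module this forces $j=0$, because $Q$ is not Dynkin. So $g=1$.
\end{proof}

\begin{Theorem}\label{thm:cluster}
Let $\cC$ be the cluster category of a finite connected acyclic quiver $Q$. If $Q$ is Dynkin, or is Euclidean with at least three vertices, then $G$ is faithful. Otherwise $G$ is not faithful and the green group is not finitely generated.
\end{Theorem}

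\begin{proof}
The first assertion follows from Theorems \ref{thm:finite} and \ref{thm:euclid}. For the second, recall that the quivers of cluster tilting objects have no loops or $2$-cycles \cite{BMR}.

If $Q$ has two vertices and at least two arrows, then the mutation graph is an infinite line. Every edge is a bridge, and Proposition \ref{pro:bridge} applies. If $Q$ has at least three vertices and is neither Dynkin nor Euclidean, then it is mutation-infinite by \cite{BR}, and Theorem \ref{thm:infinite} applies.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{The Kronecker quiver}
Its cluster category has Frobenius models as in Setup \ref{set}, as does the cluster category of every non-Dynkin acyclic quiver \cite{BIRS}. The mutation graph is a line, so distinct green paths never have the same endpoints. Hence $\cG_\cC$ is the free groupoid on the arrows $\alpha_p,\beta_p$ of Lemma \ref{lem:hexagon}. The reduced word
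\[
 \beta_0\alpha_0\alpha_1\beta_2^{-1}\alpha_2^{-1}\alpha_1^{-1}
\]
is a non-trivial element of the kernel of $G$.

\subsection*{Grassmannians}
The example in \cite{JY} is the case $\mathrm{Gr}(2,5)$ of the Frobenius categories which Jensen, King and Su \cite{JKS} attach to $\mathrm{Gr}(a,b)$, for $2\leqslant a\leqslant b-2$. The quivers of their stable categories have no loops or $2$-cycles \cite{BIRS,JKS}. Put $\kappa=(a-2)(b-a-2)$.

If $\kappa<4$, then the stable category is a Dynkin cluster category \cite{KR2,Sc}, and $G$ is faithful by Theorem A. If $\kappa>4$, then the quiver is mutation-infinite \cite{FST}, and $G$ is not faithful by Theorem C. Up to duality this leaves $\mathrm{Gr}(3,9)$ and $\mathrm{Gr}(4,8)$, which our results do not decide.

\end{document}
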